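\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\gl}{\lambda}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Z}{\mathbf{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\begin{center}
{\Large\bf Commutators, cables and plethysms\\ in the Homfly skein of the annulus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Morton and Manch\'on showed that the $(m,n)$ cable pattern, decorated by a symmetric function $Q$, is equal in the Homfly skein of the annulus to the plethysm $Q[P_m]$ with a fractional twist $\tau^{n/m}$ applied. We give a short proof of this formula, with no use of quantum groups, Hecke algebra characters or classical limits. It compares a commutator of two simple curves on the torus with a commutator of two operators on polynomials, by induction on the number of strings. Their relation between diagrams decorated by power sums is then deduced by the same method.
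\end{abstract}

\section{Introduction}

The Homfly polynomial of a satellite knot depends on its pattern only through the class of the pattern in the skein $\CC$ of the annulus. Closed braids span a subalgebra $\CC_+$, which is a copy of the ring of symmetric functions, and the framing change map $\tau$ is diagonal in its basis of Schur functions. In these terms the satellite invariants of all cables are governed by one formula,
\begin{equation}\label{main}
T_m^n*Q=\tau^{\frac nm}(Q[P_m]),\qquad Q\in\CC_+,
\end{equation}
due to Morton and Manch\'on \cite[theorem 13]{MM}. Here $m\ge1$ and $n$ are coprime, $T_m^n*Q$ is the $(m,n)$ torus knot pattern decorated by $Q$, and $Q[P_m]$ is the symmetric function $Q(x_1^m,x_2^m,\ldots)$.

The proof in \cite{MM} translates (\ref{main}) into a statement about quantum $sl(N)$ invariants for all $N$, and appeals to the trace calculation of Rosso and Jones \cite{RJ}. Lin and Zheng \cite[section 5]{LZ} make a more direct version of that calculation with characters of Hecke algebras. Both arguments show that a normalised trace is independent of the quantum parameter, and then evaluate it by classical representation theory.

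The formula can also be extracted from the work of Morton and Samuelson \cite{MS}, who give a presentation for the skein of the torus and describe its action on $\CC$. Their presentation starts from two families of relations. One depends on Aiston's expression for the power sum $P_d$ as a sum of closed braids \cite{Aiston,power}, and the other on a commutator formula from the theory of Murphy operators \cite{skein}. An induction on determinants then supplies the remaining relations.

We follow \cite{MS} in letting curves on the torus act on $\CC$, but the proof of (\ref{main}) given here needs neither the presentation nor these two inputs. Our observation is that a qualitative fact is enough. A certain commutator of two simple curves is the $(m,n)$ curve decorated by \emph{some} pattern $Y_d$, which does not depend on $m$ and $n$. This lets us find its action by induction, without knowing $Y_d$. The case $(m,n)=(1,0)$ then shows that $Y_d$ is a multiple of $P_d$, and (\ref{main}) follows. From the skein theory of $\CC_+$ we assume only the facts which are needed to state the formula.

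The algebraic ingredients have appeared in other settings. The splitting of lattice vectors in our induction is the one used for the elliptic Hall algebra in \cite{BS,BGLX}. The operators of section \ref{symmetric} form a standard representation of part of the quantum torus Lie algebra, as for example in \cite{NT}. The description of a torus knot as an operator obtained by fractional twisting is familiar in Chern--Simons theory \cite{LLR,BEM}.

\subsection*{The organisation of the paper}

Section \ref{homfly} fixes notation and states the results that we quote. Section \ref{geometric} contains the geometric commutator, lemma \ref{curves}, and section \ref{symmetric} the algebraic one, lemma \ref{operators}. They are compared in section \ref{cable}, which completes the proof of (\ref{main}).

Section \ref{powercable} derives the relation of \cite{MM} for a power sum encircled by another power sum, and section \ref{Ex} gives examples.

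\section{Homfly skein theory}\label{homfly}

Write $\{r\}=s^r-s^{-r}$ and $z=\{1\}$, and let $\Lambda$ be $\Z[v^{\pm1},s^{\pm1}]$ with the elements $\{r\}$, $r\ge1$, inverted. The skein of an oriented surface consists of $\Lambda$-linear combinations of framed oriented links in the thickened surface, drawn with the blackboard framing, subject to the following relations. A positive crossing minus a negative crossing is $z$ times the oriented smoothing, a positive curl contributes a factor $v^{-1}$, and a disjoint trivial circle contributes $\delta=(v^{-1}-v)/z$.

\subsection{The annulus}

The skein $\CC$ of the annulus is a commutative algebra, whose identity $1$ is the empty diagram. By Turaev's theorem \cite{Turaev} it is the polynomial algebra on the closures $A_r$ of the braids $\sigma_{r-1}\cdots\sigma_1$, $r\ge1$, and their reverses $A_r^*$. In particular it is free over $\Lambda$, so nothing is lost by extending the coefficients to the field generated over $\mathbf Q$ by all rational powers of $v$ and $s$. We do this throughout.

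Let $\CC_+$ be the span of the closed braids which run in the direction of the core $A_1$. Let $\tau:\CC\to\CC$ be the map which inserts a full positive twist, framing included. We quote two facts about the closures $Q_\gl$ of the Hecke algebra idempotents, where $\gl$ runs through all partitions.

\begin{itemize}
\item There is an algebra isomorphism from $\CC_+$ to the ring of symmetric functions in $x_1,x_2,\ldots$ which takes $Q_\gl$ to the Schur function $s_\gl$ (Lukac \cite{Lukac}).
\item We have $\tau(Q_\gl)=\tau_\gl Q_\gl$ (Aiston and Morton \cite[theorem 17]{AM}), where
\begin{equation}\label{eigen}
\tau_\gl=v^{-|\gl|}s^{\kappa_\gl},\qquad
\kappa_\gl=2\sum_{(i,j)\in\gl}(j-i)=\sum_i\gl_i(\gl_i+1-2i).
\end{equation}
\end{itemize}

For rational $t$ the fractional twist $\tau^t$ is defined on $\CC_+$ by $\tau^t(Q_\gl)=\tau_\gl^{\,t}Q_\gl$. The power sums $P_d=\sum x_i^d$ generate the algebra $\CC_+$, with $P_1=Q_{(1)}=A_1$. The plethysm $Q\mapsto Q[P_m]$ is the algebra homomorphism which sends each $P_d$ to $P_{md}$. In a product of operators, an element of $\CC$ stands for multiplication by that element.

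\subsection{The torus}

The thickened annulus is a solid torus $V$. Identify $\partial V$ with $\mathbf R^2/\Z^2$ so that $(1,0)$ is the blackboard longitude and $(0,1)$ is the meridian which links the core positively. For primitive $\bx\in\Z^2$ let $C_\bx$ be a straight closed curve in the direction $\bx$, framed by the surface. Write $C_\bx*Q$ for the result of drawing $Q\in\CC$ in an annular neighbourhood of this curve. Set
\[
\langle(a,b),(m,n)\rangle=bm-an.
\]
Curves $C_\by$ and $C_\bw$ in different directions meet in $|\langle\by,\bw\rangle|$ points. When $\partial V$ is seen from outside and $C_\by$ lies over $C_\bw$, every crossing has the sign of $\langle\by,\bw\rangle$.

The skein $\HH$ of $\partial V$ is an algebra, in which $DD'$ is formed by laying $D$ over $D'$. It acts on $\CC$ by attaching a collar to $V$. We use four immediate properties of this action.

\begin{enumerate}
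\item[(a)] The map $Q\mapsto C_\bx*Q$ is an algebra homomorphism from $\CC$ to $\HH$.
\item[(b)] The element $C_{(1,0)}*Q$ acts as multiplication by $Q$.
\item[(c)] The curve $C_{(1,n)}$ acts as $\tau^nA_1\tau^{-n}$, since $\tau$ is induced by the twist homeomorphism of $V$, which carries $C_{(1,k)}$ to $C_{(1,k+1)}$.
\item[(d)] The cable pattern $T_m^n$ is by definition the framed curve $C_{(m,n)}$ pushed into $V$, so $(C_{(m,n)}*Q)(1)=T_m^n*Q$.
\end{enumerate}

\section{A geometric relation in the skein of the torus}\label{geometric}

Suppose that $\langle\by,\bx\rangle=1$ and $d\ge1$, and put $\bw=d\bx-\by$. Then $\langle\bw,\bx\rangle=-1$, so $\bw$ is primitive, and $\langle\by,\bw\rangle=d$.

\begin{lemma}\label{curves}
There are elements $Y_d\in\CC$, $d\ge1$, with $Y_1=zA_1$, such that
\[
[C_\by,C_{d\bx-\by}]=C_\bx*Y_d\qquad\mbox{whenever }\langle\by,\bx\rangle=1.
\]
\end{lemma}

\begin{proof}
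The diagram $C_\by C_\bw$ has $d$ crossings, all positive. Switching them one after another turns it into $C_\bw C_\by$. Hence the commutator is $z$ times a sum of $d$ diagrams, in each of which one crossing $p$ has been smoothed.

Let $\ell$ be the straight closed curve through $p$ in the direction $\bx$. Since $\langle\by,\bx\rangle=1$ and $\langle\bw,\bx\rangle=-1$, the curves $C_\by$ and $C_\bw$ meet $\ell$ only at $p$, and they cross it in opposite directions. The oriented smoothing therefore misses $\ell$, as in figure \ref{smoothing}. So the smoothed diagram lies in the annulus $\partial V-\ell$, and is a decoration of $C_\bx$. Let $Y_d$ be $z$ times the sum of these $d$ patterns. For $d=1$ the smoothed diagram is a simple closed curve in the class $\bx$, giving $Y_1=zA_1$.

Any two pairs $(\bx,\by)$ with $\langle\by,\bx\rangle=1$ are related by an element of $SL(2,\Z)$. This is an orientation preserving homeomorphism of the torus, and it carries the identity for one pair to the identity for the other with the same $Y_d$.
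\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.8,>=stealth]
\draw[dashed,->] (-1.6,0)--(1.6,0) node[right]{$\ell$};
\draw[thick] (-1,-1)--(-0.15,-0.15);
\draw[thick,->] (0.15,0.15)--(1,1) node[right]{$C_\bw$};
\draw[thick,->] (-1,1)--(1,-1) node[right]{$C_\by$};
\node at (0,0.5) {$p$};
\begin{scope}[xshift=5.5cm]
\draw[dashed,->] (-1.6,0)--(1.6,0) node[right]{$\ell$};
\draw[thick,->] (-1,1) .. controls (-0.2,0.2) and (0.2,0.2) .. (1,1);
\draw[thick,->] (-1,-1) .. controls (-0.2,-0.2) and (0.2,-0.2) .. (1,-1);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The crossing at $p$ and its smoothing}\label{smoothing}
\end{figure}

\section{Symmetric functions}\label{symmetric}

For $\bu=(M,N)\in\Z^2$ with $M\ge1$, define an operator on $\CC_+$ by
\[
E_\bu=\tau^{\frac NM}\,P_M\,\tau^{-\frac NM}.
\]

\begin{lemma}\label{operators}
We have $[E_\bu,E_{\bu'}]=\{\langle\bu,\bu'\rangle\}E_{\bu+\bu'}$.
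\end{lemma}

\begin{proof}
Fix $L$ and put $\pi(Q)=Q(x_1,\ldots,x_L)\prod_{i<j}(x_i-x_j)$. The map $\pi$ is injective in degrees up to $L$, so it is enough to prove the identity after applying $\pi$, for every $L$. By the definition of Schur functions \cite[I.3]{Macdonald},
\[
\pi(Q_\gl)=\det\big(x_i^{\gl_j+L-j}\big)_{1\le i,j\le L}
\]
if $\gl$ has at most $L$ parts, and $\pi(Q_\gl)=0$ otherwise.

Put $g(k)=\xi^ks^{k^2}$, where $\xi=v^{-1}s^{1-2L}$. Let $G$ be the operator on polynomials which multiplies $x_1^{k_1}\cdots x_L^{k_L}$ by $\prod_j g(k_j)/g(L-j)$. On each monomial of the determinant above this factor is
\[
\xi^{|\gl|}s^{\sum_j\gl_j(\gl_j+2L-2j)}=\tau_\gl,
\]
by (\ref{eigen}). Hence $\pi\tau^t=G^t\pi$. Since $\pi P_M=(\sum_i x_i^M)\pi$, we obtain
\[
\pi E_\bu=\Big(\sum_{i=1}^L e_{\bu,i}\Big)\pi,\qquad e_{\bu,i}=G^{\frac NM}x_i^MG^{-\frac NM}.
\]
The operator $e_{\bu,i}$ affects only the variable $x_i$, and it sends $x_i^k$ to
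\[
\left(\frac{g(k+M)}{g(k)}\right)^{\frac NM}x_i^{k+M}=\xi^Ns^{N(2k+M)}x_i^{k+M}.
\]
Thus $e_{\bu,i}$ commutes with $e_{\bu',j}$ for $i\ne j$, while for $\bu'=(M',N')$ a comparison of exponents gives
\[
e_{\bu,i}\,e_{\bu',i}=s^{NM'-MN'}e_{\bu+\bu',i}=s^{\langle\bu,\bu'\rangle}e_{\bu+\bu',i}.
\]
Subtract the same equation with $\bu$ and $\bu'$ interchanged, and sum over $i$.
\end{proof}

\section{Cables and plethysms}\label{cable}

We prove (\ref{main}) in the form of an identity between operators, which allows a further closed braid to lie along the core of the solid torus.

\begin{theorem}\label{cabling}
Let $m\ge1$ and $n$ be coprime, and let $Q\in\CC_+$. Then $C_{(m,n)}*Q$ acts on $\CC_+$ as $\tau^{\frac nm}\,Q[P_m]\,\tau^{-\frac nm}$. In particular
\[
T_m^n*Q=\tau^{\frac nm}(Q[P_m]).
\]
\end{theorem}

\begin{proof}
We show by induction on $dm$ that, for every $d\ge1$ and every primitive $\bx=(m,n)$ with $m\ge1$,
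\begin{equation}\label{claim}
C_\bx*Y_d\ \mbox{ acts on $\CC_+$ as }\ \{d\}E_{d\bx}.
\end{equation}
For $d=1$ this says that $C_\bx$ acts as $E_\bx$, since $Y_1=zA_1$. The case $dm=1$ is then property (c).

Suppose that $dm>1$. Choose $\by=(a,b)$ with $bm-an=1$ and $1\le a\le m$. Then $a<dm$, since $a=m$ is possible only for $m=1$. So $\by$ and $\bw=d\bx-\by$ are primitive vectors whose first coordinates are positive and less than $dm$. By induction $C_\by$ and $C_\bw$ act on $\CC_+$ as $E_\by$ and $E_\bw$. Lemmas \ref{curves} and \ref{operators} now show that $C_\bx*Y_d=[C_\by,C_\bw]$ acts as $[E_\by,E_\bw]=\{d\}E_{d\bx}$. This proves (\ref{claim}).

Take $\bx=(1,0)$ in (\ref{claim}) and apply both operators to $1$. By (b) we get
\begin{equation}\label{Yd}
Y_d=\{d\}P_d.
\end{equation}
Hence (\ref{claim}) says that $C_\bx*P_d$ acts as $\tau^{\frac nm}P_{md}\,\tau^{-\frac nm}$, which is the first assertion for $Q=P_d$. It follows for all $Q$, because the power sums generate $\CC_+$ and both operators depend on $Q$ through algebra homomorphisms. Finally, apply the operators to $1$, using (d) and $\tau^t(1)=1$.
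\end{proof}

\begin{remark}
Torus links are covered as well. Decorating the $d$ components of the $(dm,dn)$ torus link by $R_1,\ldots,R_d\in\CC_+$ gives $T_m^n*(R_1\cdots R_d)$.
\end{remark}

\section{Decorating by power sums}\label{powercable}

For $Y\in\CC$ the element $C_{(0,1)}*Y$ acts on $\CC$ by adding a meridian decorated by $Y$. It sends $1$ to the Homfly polynomial $P(Y)$ of the decorated unknot. As in \cite{MM}, write
\[
\Delta_Y(Q)=(C_{(0,1)}*Y)(Q)-P(Y)Q.
\]
To calculate $\Delta_{P_N}(P_M)$ we need a commutator formula of Morton \cite{skein}, in the form used in \cite{MS}. It can be recovered from theorem \ref{cabling} by again starting with unknown patterns.

\begin{lemma}\label{murphy}
If $\langle\bx,\by\rangle=1$ and $N\ge1$ then $[C_\bx*P_N,C_\by]=\{N\}C_{\by+N\bx}$.
\end{lemma}

\begin{proof}
Cut the torus along a parallel of $C_\bx$ which misses the decoration. The commutator becomes a combination of diagrams in an annulus, each with some closed curves and one arc joining the two boundary circles. By switching and smoothing, and induction on the number of crossings, we may arrange that the arc is descending and lies under all the closed curves. Such an arc is a power of $v$ times an embedded spiral. Regluing gives a finite sum
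\[
[C_\bx*P_N,C_\by]=\sum_j(C_\bx*R_j)\,C_{\by+j\bx},\qquad R_j\in\CC.
\]
As in lemma \ref{curves}, the same $R_j$ serve for all pairs with $\langle\bx,\by\rangle=1$.

Take $\bx=(1,0)$ and $\by=(k,-1)$ with $k$ large, and apply both sides to $1$. Theorem \ref{cabling} and lemma \ref{operators} give
\[
\{N\}T_{k+N}^{-1}=\sum_jR_jT_{k+j}^{-1}.
\]
Now $T_r^{-1}=v\overline A_r$, where $\overline A_r$ is the mirror image of $A_r$. By the mirror image of Turaev's theorem, $\CC$ is the polynomial algebra on the $\overline A_r$ and their reverses. For large $k$ the generators displayed in the last equation occur in none of the $R_j$. Hence $R_N=\{N\}$, and $R_j=0$ for $j\ne N$.
\end{proof}

\begin{theorem}[Morton and Manch\'on]\label{hopf}
Let $M,N\ge1$, and write $M=md$, $N=nd$ with $d=\gcd(M,N)$. Then
\[
\Delta_{P_N}(P_M)=\{MN\}\,T_m^n*P_d.
\]
\end{theorem}

\begin{proof}
Put $D=C_{(0,1)}*P_N$. This preserves $\CC_+$, because a braid with encircling meridians reduces in the skein to a combination of braids. We claim that on $\CC_+$
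\begin{equation}\label{derivation}
[D,E_{(M,K)}]=\{MN\}E_{(M,K+N)}\qquad\mbox{for all }K\in\Z.
\end{equation}
The case $M=1$ follows from lemma \ref{murphy}. For $M>1$ choose $k$ with $r=kM-K\ne0$. Lemma \ref{operators} gives $\{r\}E_{(M,K)}=[E_{(1,k)},E_{(M-1,K-k)}]$. Write $N'=(M-1)N$. By the Jacobi identity, induction on $M$ and lemma \ref{operators},
\begin{align*}
\{r\}[D,E_{(M,K)}]&=\big(\{N\}\{r+N'\}+\{N'\}\{r-N\}\big)E_{(M,K+N)}\\
&=\{r\}\{N+N'\}E_{(M,K+N)},
\end{align*}
which is (\ref{derivation}). Now set $K=0$ and apply both sides to $1$. The left side gives $\Delta_{P_N}(P_M)$. The right side gives $\{MN\}\tau^{\frac nm}(P_{md})$, which is $\{MN\}T_m^n*P_d$ by theorem \ref{cabling}.
\end{proof}

\section{Examples}\label{Ex}

\begin{example}
For $\bx=(2,1)$ and $d=1$ the induction in theorem \ref{cabling} uses $\by=(1,1)$ and $\bw=(1,0)$. It gives
\[
zT_2^1=\tau A_1\tau^{-1}(A_1)-A_1\tau(A_1)=v^{-1}\big((s^2-1)Q_{(2)}+(s^{-2}-1)Q_{(1,1)}\big).
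\]
Hence $T_2^1=v^{-1}(sQ_{(2)}-s^{-1}Q_{(1,1)})$, which is $\tau^{\frac12}(P_2)$.
\end{example}

\begin{example}
Take $\bx=(1,0)$ and $\by=(0,1)$ in lemma \ref{curves}. Applying it to $1$ and using (\ref{Yd}) gives
\[
\{d\}P_d=[C_{(0,1)},C_{(d,-1)}](1)=v\Delta_{A_1}(\overline A_d).
\]
This is the representation of a power sum by two diagrams found in \cite{MM}.
\end{example}

\begin{example}
Let $(a|b)$ be the hook with arm $a$ and leg $b$. The classical expansion $P_M=\sum_{a+b=M-1}(-1)^bQ_{(a|b)}$, together with $\kappa_{(a|b)}=M(a-b)$, turns theorem \ref{cabling} into
\[
T_m^n*P_d=v^{-nd}\sum_{a+b=md-1}(-1)^bs^{nd(a-b)}Q_{(a|b)}.
\]
For $n=d=1$ this is the expansion of $A_m=vT_m^1$ in Schur functions.
\end{example}

\end{document}
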